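\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\meas}{\operatorname{meas}}

\title[Quasi-periodic solutions without small divisors]
{Infinite energy quasi-periodic solutions to nonlinear Schr\"odinger
equations on $\R$, without small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of W.-M.~Wang's theorem on space-time
quasi-periodic solutions, with two frequencies each, to the nonlinear
Schr\"odinger equations on $\R$. The Fourier support of these solutions lies
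on a line in $\Z^4$, along which the divisors grow quadratically. A single
contraction therefore replaces the Newton scheme, the Green's function
estimates and the semi-algebraic geometry. It yields solutions for all
parameters outside a thin slab, with exponentially decaying Fourier
coefficients.
\end{abstract}
\keywords{Quasi-periodic solutions, travelling waves, Lyapunov--Schmidt
decomposition, contraction mapping}

\maketitle
\tableofcontents

\section{Introduction to the Theorem}

Fix an integer $p\ge1$. We study the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_tu=-\partial_x^2u+|u|^{2p}u,\qquad (t,x)\in\R\times\R .
\end{equation}
Wang \cite{W1} constructed solutions of infinite mass and energy given by
quasi-periodic Fourier series
\begin{equation}\tag{A}\label{A}
u(t,x)=\sum_{(n,j)\in\Z^2\times\Z^2}\mathfrak a(n,j)\,
e^{i(n\cdot\omega+M)t}e^{i(j\cdot\lambda+m)x}.
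\end{equation}
Here $(\lambda,m,M)=(\lambda_1,\lambda_2,m,M)\in(0,2\pi)^4$ is given, and the
unknowns are $\omega\in\R^2$ and the real numbers $\mathfrak a(n,j)$. Our aim
is to obtain these solutions by a short and self-contained argument.

Given $h_1,h_2\in\Z^2$, put
\[
\xi_k=h_k\cdot\lambda+m\quad(k=1,2),\qquad
\kappa=\xi_2-\xi_1=(h_2-h_1)\cdot\lambda .
\]
The solutions bifurcate from the linear wave
\begin{equation}\tag{U}
u^{(0)}(t,x)=\sum_{k=1}^2a_k\,e^{-i\xi_k^2t}e^{i\xi_kx}.
\end{equation}
We write $e_1,e_2$ for the standard basis of $\Z^2$. For a vector, $|\cdot|$
is the sum of the moduli of its entries.

\begin{theorem}
Let $h_1\ne h_2$ in $\Z^2$, let $0<\epsilon<1$, and set
\[
C=20\cdot25^p,\qquad
\delta_0=\min\Big\{\epsilon^2,\frac1{(2p+1)C}\Big\}.
\]
For all $\delta\in(0,\delta_0)$ and all $a=(a_1,a_2)\in(0,\delta)^2$, the
following hold.

\smallskip\noindent{\rm(i)} There is a smooth map
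$(\lambda,m,M)\mapsto(\lambda,\omega)$ on $(0,2\pi)^4$, satisfying everywhere
\begin{equation}\label{freq}
|\omega_k-(h_k\cdot\lambda+m)^2-M|\le C\delta^{2p},\qquad k=1,2,
\end{equation}
which is a diffeomorphism from
$\Sigma=\{(\lambda,m,M)\in(0,2\pi)^4:\kappa\ne0\}$ onto its image.

\smallskip\noindent{\rm(ii)} For every $(\lambda,m,M)\in(0,2\pi)^4$ with
$|\kappa|\ge\sqrt\delta$, and with this $\omega$, equation \eqref{nls} has a
real analytic solution of the form \eqref{A}. Its coefficients are real and
satisfy
\[
\mathfrak a(-e_k,h_k)=a_k,\qquad
|\mathfrak a(n,j)|\le5\delta\,e^{-\gamma|(n,j)|},
\]
where $\gamma>0$ depends only on $h_1,h_2$. For all $(t,x)\in\R\times\R$,
\begin{equation}\label{close}
\Big|u(t,x)-\sum_{k=1}^2a_k\,e^{i(-\omega_k+M)t}e^{i(h_k\cdot\lambda+m)x}\Big|
\le C\delta^{2p}.
\end{equation}

\smallskip\noindent{\rm(iii)} The set of parameters in {\rm(ii)} contains a
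Cantor set $\mathcal G$ with
\begin{equation}\label{meas}
\meas\mathcal G/(2\pi)^4\ge1-\epsilon ,
\end{equation}
on which each of the triples $(\lambda_1,\lambda_2,m)$ and
$(\omega_1,\omega_2,M)$ is rationally independent, and $u$ is periodic neither
in $x$ nor in $t$.
\end{theorem}

\begin{remark}
The Theorem of \cite{W1} assumes that $h_1,h_2$ are nonzero and not parallel.
It gives solutions on $\mathcal G$ only, with sub-exponential decay and with
$\mathcal O(\delta^p)$ in \eqref{close}. On these points the statement above is
stronger.

One clause of \cite{W1} needs a correction: the map in (i) is said there to be
a diffeomorphism on all of $(0,2\pi)^4$. If the two entries of $h_1-h_2$ do not
have opposite signs, then $\Sigma=(0,2\pi)^4$, and (i) is exactly that
assertion. If they have opposite signs, the assertion is false, as we show in
Proposition~\ref{fold}, and (i) repairs it by removing the hyperplane
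$\kappa=0$. The argument in \cite[proof of Lemma~3.3]{W1} also stays away from
this hyperplane.
\end{remark}

\begin{corollary}
Under the same hypotheses, there is a set $\Lambda\subset(0,2\pi)^2$ with
$\meas\Lambda/(2\pi)^2\ge1-\epsilon$, such that the solution in {\rm(ii)}
exists for all $\lambda\in\Lambda$ and all $(m,M)\in(0,2\pi)^2$.
\end{corollary}

\begin{proof}
The condition $|\kappa|\ge\sqrt\delta$ involves only $\lambda$, so the
projection of $\mathcal G$ to the $\lambda$-plane will do.
\end{proof}

\subsection{Some background}

The Cauchy problem for \eqref{nls} with almost periodic data was solved locally
in time by Oh \cite{O}. In the integrable case $p=1$, Kotani, Wang, Xu and
Zhang \cite{KWXZ} have recently obtained global solutions for all data with
five bounded derivatives. The construction in \cite{W1} applies to every $p$.
Like that of the space quasi-periodic standing waves in \cite{W2}, it combines
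the multiscale Newton scheme of Craig--Wayne \cite{CW} and Bourgain \cite{B1}
with Bourgain's semi-algebraic analysis \cite{B2}.

A separate literature deals with the travelling waves
\begin{equation}\label{tw}
u(t,x)=e^{i(\alpha x-\beta t)}V(x-vt),\qquad V\text{ periodic}.
\end{equation}
After a Galilean transformation, their profile equation is a planar central
force problem, and the existence of such waves is classical. The work closest
to ours is that of Gallay and H\u{a}r\u{a}gu\c{s} \cite[sect.~2]{GH1}. For
$p=1$, they parametrize the small waves \eqref{tw} by two Fourier coefficients,
as we do. See \cite{GH2,KLT} for large cubic waves, and \cite{AR} for general
nonlinearities. Travelling wave forms were also used by Procesi \cite{P} and
Baldi \cite{Ba} to find two-frequency solutions of resonant wave equations.

\subsection{About the Theorem}

Our starting point is that Wang's theorem is a statement about the waves
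\eqref{tw}; we have not seen this noted before. The solutions below satisfy
\begin{equation}\label{floquet}
u(t,x+2\pi/\kappa)=e^{2\pi i\xi_1/\kappa}\,u(t,x).
\end{equation}
Thus on $\mathcal G$ they have no period, although $|u|$ does. This is not a
feature of our method alone: we check in sect.~\ref{newton} that the solutions
produced in \cite{W1} are of the same form. The absence of spatial symmetry
mentioned there should accordingly be read as the absence of a period.

What has to be added to the classical picture is a parametrization by the
prescribed quantities $(\lambda,m,M,a)$, for every $p$, with bounds that are
uniform in $a\in(0,\delta)^2$.

\subsection{Conservation laws and the contraction method}\leavevmode

\smallskip\noindent$\bullet$ \emph{The linear problem.}
Gauge and translation invariance confine the modes generated by $u^{(0)}$ to
the line through $(-e_1,h_1)$ and $(-e_2,h_2)$. Such selection rules, which
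express conservation of mass and momentum, are standard in KAM theory for NLS;
cf.\ \cite{PP}. On this line the unperturbed divisors are $\kappa^2s(s-1)$,
$s\in\Z$. Two of them vanish, and the others are at least $2\kappa^2$.

\smallskip\noindent$\bullet$ \emph{The nonlinear problem.}
We keep the Lyapunov--Schmidt decomposition of \cite{CW,B1,W1}. Solving for the
frequencies requires a division by $a_1$ and $a_2$, either of which may be much
smaller than $\delta$. We absorb this division in a weight, modelled on
d'Alembert's rule in celestial mechanics. The same weight gives the exponential
decay.

\smallskip
The reduction is specific to two modes. It does not replace the small divisor
analysis for more frequencies, or for the forced equations mentioned in
\cite{W1}.

\medskip\noindent\emph{Organization of the paper.}
In sect.~2 we turn \eqref{nls} into a fixed point equation and solve it. The
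Theorem is deduced in sects.~3.1--3.3. Sects.~3.4 and 3.5 justify our two
comments on \cite{W1}, and are not needed for the proof.

\section{The fixed point equation on a line}

In this section $\delta>0$, $a\in(0,\delta)^2$, $\kappa\neq0$ and $q=2p+1$.

\subsection{The Lyapunov--Schmidt decomposition}

Let
\[
L=\{\ell=(\ell_1,\ell_2)\in\Z^2:\ \ell_1+\ell_2=1\}.
\]
For $\nu=(\nu_1,\nu_2)\in\R^2$, to be determined, put
\begin{equation}\label{omega}
\omega_k=\xi_k^2+M+\nu_k,\qquad \theta_k=\xi_kx-(\xi_k^2+\nu_k)t,\qquad k=1,2.
\end{equation}
We look for a solution
\begin{equation}\label{ansatz}
u=\sum_{\ell\in L}c_\ell\,e^{i\ell\cdot\theta},\qquad
c_\ell\in\R,\quad c_{e_1}=a_1,\quad c_{e_2}=a_2 .
\end{equation}
Because $\ell_1+\ell_2=1$,
\[
\ell\cdot\theta=(-\ell\cdot\omega+M)\,t+
\big((\ell_1h_1+\ell_2h_2)\cdot\lambda+m\big)\,x .
\]
So \eqref{ansatz} is a series \eqref{A}, with
\begin{equation}\label{coef}
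\mathfrak a(-\ell,\ \ell_1h_1+\ell_2h_2)=c_\ell
\end{equation}
and all other coefficients zero. Since also
$\ell\cdot\theta=\theta_1+\ell_2(\theta_2-\theta_1)$, it has the form
\eqref{tw} and satisfies \eqref{floquet}.

An alternating sum of $q$ points of $L$ lies in $L$, as $q$ is odd. Hence
$|u|^{2p}u=\sum_{\ell\in L}N(c)_\ell\,e^{i\ell\cdot\theta}$, where
\begin{equation}\label{N}
N(c)_\ell=\sum_{\ell^{(1)}-\ell^{(2)}+\dots+\ell^{(q)}=\ell}
c_{\ell^{(1)}}c_{\ell^{(2)}}\cdots c_{\ell^{(q)}} .
\end{equation}
For the linear part, $\ell_1+\ell_2=1$ gives the identity
\[
\ell_1\xi_1^2+\ell_2\xi_2^2-(\ell_1\xi_1+\ell_2\xi_2)^2=\ell_1\ell_2\,\kappa^2,
\]
so that
$(i\partial_t+\partial_x^2)e^{i\ell\cdot\theta}
=(\ell_1\ell_2\kappa^2+\ell\cdot\nu)e^{i\ell\cdot\theta}$.
Therefore, if $c$ decays exponentially, $u$ solves \eqref{nls} as soon as
\begin{equation}\label{red}
(\ell_1\ell_2\,\kappa^2+\ell\cdot\nu)\,c_\ell=N(c)_\ell
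\qquad\text{for all }\ell\in L .
\end{equation}

\smallskip\noindent$\bullet$ \emph{The $Q$-equations.}
These are the equations \eqref{red} at $\ell=e_1,e_2$, where $\ell_1\ell_2=0$.
They say that $\nu=\nu(c)$, with
\begin{equation}\label{Q}
\nu_k(c):=N(c)_{e_k}/a_k,\qquad k=1,2 .
\end{equation}

\smallskip\noindent$\bullet$ \emph{The $P$-equations.}
At the other points of $L$ both entries are nonzero integers, so
\begin{equation}\label{div}
|\ell_1\ell_2|\ge\max\{|\ell_1|,|\ell_2|\}\ge1 .
\end{equation}
Define $G(c)_{e_1}=G(c)_{e_2}=0$, and
\[
G(c)_\ell=\frac{N(c)_\ell-(\ell\cdot\nu(c))\,c_\ell}{\ell_1\ell_2},
\qquad \ell\in L\setminus\{e_1,e_2\}.
\]
Let $c^{(0)}$ equal $a_k$ at $e_k$, $k=1,2$, and vanish elsewhere. The remaining
equations \eqref{red}, together with $c_{e_k}=a_k$, then read
\begin{equation}\label{P}
c=c^{(0)}+\eta\,G(c),
\end{equation}
with $\eta=\kappa^{-2}$. Note that $m$ and $M$ have disappeared.

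\subsection{The weighted estimates}

Set
\[
w_\ell=\Big(\frac{a_1}{2\delta}\Big)^{|\ell_1|}
\Big(\frac{a_2}{2\delta}\Big)^{|\ell_2|}\le2^{-|\ell|},\qquad
\|c\|=\sum_{\ell\in L}\frac{|c_\ell|}{w_\ell}.
\]
Let $X$ be the Banach space of complex sequences on $L$ with $\|c\|<\infty$.
We define $N$, $\nu$ and $G$ on $X$ by the formulas above, with no complex
conjugation. Since $w_{e_k}=a_k/(2\delta)$, we have $\|c^{(0)}\|=4\delta$.

\begin{lemma}\label{est}
Let $R=5\delta$. If $\|c\|,\|c'\|\le R$, then
\[
|\nu(c)|\le\tfrac52R^{2p},\qquad \|G(c)\|\le4R^{2p+1},\qquad
\|G(c)-G(c')\|\le5qR^{2p}\|c-c'\| .
\]
\end{lemma}

\begin{proof}
In each term of \eqref{N}, $|\ell_k|\le\sum_i|\ell^{(i)}_k|$ for $k=1,2$. As
$a_k/(2\delta)<1$, this gives $w_\ell\ge w_{\ell^{(1)}}\cdots w_{\ell^{(q)}}$.
So the $q$-linear map on $X$ that defines $N$ has norm at most $1$, whence
\[
\|N(c)\|\le R^{2p+1},\qquad \|N(c)-N(c')\|\le qR^{2p}\|c-c'\| .
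\]
From \eqref{Q} and $a_k=2\delta w_{e_k}$,
\begin{gather*}
|\nu(c)|\le\frac{\|N(c)\|}{2\delta}\le\tfrac52R^{2p},\\
|\nu(c)-\nu(c')|\le\frac{\|N(c)-N(c')\|}{2\delta}
\le\tfrac52qR^{2p-1}\|c-c'\| .
\end{gather*}
By \eqref{div}, $|\ell\cdot\nu|\le|\ell_1\ell_2|\,|\nu|$ for
$\ell\ne e_1,e_2$. Consequently
\[
\|G(c)\|\le\|N(c)\|+|\nu(c)|\,\|c\|\le\tfrac72R^{2p+1},
\]
and
\begin{align*}
\|G(c)-G(c')\|
&\le\|N(c)-N(c')\|+|\nu(c)-\nu(c')|\,\|c\|+|\nu(c')|\,\|c-c'\|\\
&\le\big(q+\tfrac52q+\tfrac52\big)R^{2p}\|c-c'\| .
\end{align*}
The last bracket is at most $5q$, since $q\ge3$.
\end{proof}

\subsection{The Main Lemma}

\begin{mainlemma}
Let $\eta_0=\big(10q(5\delta)^{2p}\big)^{-1}$. For each complex $\eta$ with
$|\eta|\le\eta_0$, equation \eqref{P} has a unique solution $c(\eta)$ in the
ball $B=\{c\in X:\|c-c^{(0)}\|\le\delta\}$. It is real when $\eta$ is real, and
\begin{equation}\label{bounds}
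\|c(\eta)-c^{(0)}\|\le4|\eta|(5\delta)^{2p+1},\qquad
|\nu(c(\eta))|\le\tfrac52(5\delta)^{2p}.
\end{equation}
The function $\eta\mapsto\nu(c(\eta))$ is analytic for $|\eta|<\eta_0$.
\end{mainlemma}

\begin{proof}
On $B$ we have $\|c\|\le5\delta$, so Lemma~\ref{est} gives
\[
\|\eta G(c)\|\le\frac{2\delta}{q}\le\delta,\qquad
\|\eta G(c)-\eta G(c')\|\le\frac12\|c-c'\| .
\]
Thus $c\mapsto c^{(0)}+\eta G(c)$ is a contraction of $B$. Its fixed point
satisfies \eqref{bounds}, again by Lemma~\ref{est}.

The iterates $c^{(r+1)}=c^{(0)}+\eta G(c^{(r)})$ converge to $c(\eta)$
uniformly on $|\eta|\le\eta_0$. The maps $G$ and $\nu$ are finite sums of
bounded multilinear maps with real coefficients. Hence $c^{(r)}$ and
$\nu(c^{(r)})$ are polynomials in $\eta$ with real coefficients. Reality and
analyticity follow on passing to the uniform limit.
\end{proof}

\section{The parameters -- proof of the Theorem}

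Let $0<\delta<\delta_0$. Then $\eta_0=2/(qC\delta^{2p})>2/\delta$. Fix a smooth
function $\eta:\R\to[0,2/\delta]$ such that $\eta(\kappa)=\kappa^{-2}$ for
$|\kappa|\ge\sqrt\delta$. From now on,
\[
c=c(\eta(\kappa)),\qquad \nu=\nu(c),\qquad \omega_k=\xi_k^2+M+\nu_k .
\]
By the Main Lemma, $\nu$ is a smooth real function of $\lambda$ alone.

\subsection{The diffeomorphism}

The second bound in \eqref{bounds} gives \eqref{freq}. Moreover
\[
\omega_2-\omega_1=\kappa\big((h_1+h_2)\cdot\lambda+2m\big)+\nu_2-\nu_1 .
\]
So on the set $\{\kappa\ne0\}\subset\R^4$, the map
$(\lambda,m,M)\mapsto(\lambda,\omega)$ has the smooth inverse
\begin{equation}\label{inv}
m=\frac{\omega_2-\omega_1-\nu_2+\nu_1}{2\kappa}-\frac{(h_1+h_2)\cdot\lambda}2,
\qquad M=\omega_1-(h_1\cdot\lambda+m)^2-\nu_1 .
\end{equation}
This proves (i).

\subsection{The solutions}

Let $|\kappa|\ge\sqrt\delta$, so that $\eta=\kappa^{-2}\le1/\delta$. Then $c$
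and $\nu$ are real and solve \eqref{red}, with $c_{e_k}=a_k$ and
\[
|c_\ell|\le\|c\|\,w_\ell\le5\delta\,2^{-|\ell|}.
\]
Hence \eqref{ansatz} defines a real analytic function, which may be
differentiated term by term and solves \eqref{nls}. In \eqref{coef} we have
$|(n,j)|\le(1+|h_1|+|h_2|)|\ell|$, so the decay holds with
$\gamma=\log2/(1+|h_1|+|h_2|)$. Since $w_\ell\le1$, the left side of
\eqref{close} is at most
\[
\|c-c^{(0)}\|\le4\delta^{-1}(5\delta)^{2p+1}=C\delta^{2p}.
\]
This proves (ii). The mean value of $|u|^2$ in $x$ is
$\sum c_\ell^2\ge a_1^2+a_2^2$, so the mass and the energy are infinite.

\subsection{The Cantor set}

One entry of $h_2-h_1$ has modulus at least $1$. In the corresponding variable,
$|\kappa|<\sqrt\delta$ is an interval of length at most $2\sqrt\delta$. The
excluded slab therefore has relative measure at most
$\sqrt\delta/\pi<\epsilon$.

Almost every $(\lambda_1,\lambda_2,m)$ is rationally independent. For fixed
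$\lambda$ with $\kappa\neq0$, and for $0\ne(n_0,n)\in\Z\times\Z^2$, the function
$n\cdot\omega+n_0M$ is a polynomial in $(m,M)$. Its coefficients of $m^2$, $m$
and $M$ are
\[
n_1+n_2,\qquad 2(n_1h_1+n_2h_2)\cdot\lambda,\qquad n_0+n_1+n_2 ,
\]
and they do not all vanish. So $(\omega_1,\omega_2,M)$ is also rationally
independent almost everywhere.

Remove from $(0,2\pi)^4$ the slab, the two null sets just described, and the
points having a rational coordinate. What is left contains a compact set of
relative measure greater than $1-\epsilon$. This compact set is totally
disconnected, because its coordinate projections avoid the rationals. By the
Cantor--Bendixson theorem, it becomes perfect after deleting countably many
points. The result is a Cantor set $\mathcal G$ satisfying \eqref{meas}.

On $\mathcal G$ the numbers $\xi_1,\xi_2$ are rationally independent, since
$h_1\ne h_2$, and so are $\omega_1-M$ and $\omega_2-M$. The space frequencies
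$\ell_1\xi_1+\ell_2\xi_2$ in \eqref{ansatz} are distinct, and $\xi_1,\xi_2$
occur with nonzero coefficients. A period $T\neq0$ in $x$ would thus force
$T\xi_1,T\xi_2\in2\pi\Z$, which is impossible. The same argument applies in
$t$. This proves (iii) and completes the proof of the Theorem. \qed

\subsection{The hyperplane $\kappa=0$}

The restriction to $\Sigma$ in (i) cannot be avoided. Write
$\omega^{(0)}_k=\xi_k^2+M$.

\begin{proposition}\label{fold}
Suppose that the entries of $h_1-h_2$ have opposite signs. There is $\rho>0$,
depending only on $h_1,h_2$, such that no continuous injective map
$(\lambda,m,M)\mapsto(\lambda,\omega)$ on $(0,2\pi)^4$ satisfies
$|\omega-\omega^{(0)}|<\rho$ everywhere.
\end{proposition}

\begin{proof}
Choose $\lambda^\pm\in(0,2\pi)^2$ at which $\pm\kappa>0$. In the $(m,M)$-plane,
let $z_0=(\pi,\pi)$ and $z(s)=z_0+(\cos s,\sin s)$. By \eqref{inv} with
$\nu=0$, the maps $\omega^{(0)}(\lambda^\pm,\cdot)$ are diffeomorphisms of
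$\R^2$. Their Jacobians are $2(\xi_1-\xi_2)=-2\kappa$. Hence the loops
\[
s\mapsto\omega^{(0)}(\lambda^\pm,z(s))-\omega^{(0)}(\lambda^\pm,z_0)
\]
wind $\mp1$ times around $0$. Choose $\rho>0$ so that both loops stay at
distance at least $2\rho$ from $0$.

Suppose that a map as in the statement exists. By injectivity, the loop
$s\mapsto\omega(\lambda,z(s))-\omega(\lambda,z_0)$ avoids $0$ for every
$\lambda\in(0,2\pi)^2$, so its winding number does not depend on $\lambda$. At
$\lambda^\pm$, however, it is at distance less than $2\rho$ from the
corresponding loop above, and so has winding number $\mp1$. This is a
contradiction.
\end{proof}

\subsection{Comparison with the Newton scheme}\label{newton}

In \cite[sect.~2.1]{W1} the unknown is the pair of coefficient sequences of $u$
and $\bar u$ on $\Z^4$, and the NLS is written as $F=0$. Let
\[
\mathcal L=\{(-\ell,\ \ell_1h_1+\ell_2h_2):\ell\in L\},
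\]
and let $E$ be the space of finitely supported pairs with supports in
$\mathcal L$ and $-\mathcal L$ respectively. The initial pair belongs to $E$.

For every $\omega$, the map $F$ sends $E$ into $E$, by the remark preceding
\eqref{N}. So does its derivative at a point of $E$, and so do the truncations
to finite sets of sites. If an invertible finite matrix preserves a subspace,
then its inverse preserves it too. Thus, wherever the Newton corrections
\cite[(2.11)]{W1} are defined, they all lie in $E$. Their limit is therefore of
the form \eqref{ansatz}, and satisfies \eqref{red} and \eqref{floquet}. The
small divisors analyzed in \cite{W1} occur at sites that the iteration never
reaches.

\begin{thebibliography}{KWXZ}

\bibitem[AR]{AR} C.~Audiard and L.~M.~Rodrigues,
\emph{About plane periodic waves of the nonlinear Schr\"odinger equations},
arXiv:2105.08341.

\bibitem[Ba]{Ba} P.~Baldi,
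\emph{Quasi-periodic solutions of the equation $v_{tt}-v_{xx}+v^3=f(v)$},
arXiv:math/0506089.

\bibitem[B1]{B1} J.~Bourgain,
\emph{Green's function estimates for lattice Schr\"odinger operators and
applications}, Ann. of Math. Studies 158, Princeton University Press, 2005.

\bibitem[B2]{B2} J.~Bourgain,
\emph{Anderson localization for quasi-periodic lattice Schr\"odinger operators
on $\Z^d$, $d$ arbitrary}, Geom. Funct. Anal. 17 (2007), 682--706.

\bibitem[CW]{CW} W.~Craig and C.~E.~Wayne,
\emph{Newton's method and periodic solutions of nonlinear wave equations},
Comm. Pure Appl. Math. 46 (1993), 1409--1498.

\bibitem[GH1]{GH1} Th.~Gallay and M.~H\u{a}r\u{a}gu\c{s},
\emph{Stability of small periodic waves for the nonlinear Schr\"odinger
equation}, J. Differential Equations 234 (2007), 544--581.

\bibitem[GH2]{GH2} Th.~Gallay and M.~H\u{a}r\u{a}gu\c{s},
\emph{Orbital stability of periodic waves for the nonlinear Schr\"odinger
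equation}, J. Dynam. Differential Equations 19 (2007), 825--865.

\bibitem[KLT]{KLT} P.~Kfoury, S.~Le~Coz and T.-P.~Tsai,
\emph{Analysis of quasi-periodic waves of cubic nonlinear Schr\"odinger
equations}, arXiv:2510.19524.

\bibitem[KWXZ]{KWXZ} S.~Kotani, Y.~Wang, J.~Xu and S.~Zhang,
\emph{Global flows for the cubic nonlinear Schr\"odinger equation without decay
assumptions}, arXiv:2609.23324.

\bibitem[O]{O} T.~Oh,
\emph{On nonlinear Schr\"odinger equations with almost periodic initial data},
SIAM J. Math. Anal. 47 (2015), 1253--1270.

\bibitem[P]{P} M.~Procesi,
\emph{Quasi-periodic solutions for completely resonant non-linear wave
equations in 1D and 2D}, Discrete Contin. Dyn. Syst. 13 (2005), 541--552.

\bibitem[PP]{PP} C.~Procesi and M.~Procesi,
\emph{A KAM algorithm for the resonant non-linear Schr\"odinger equation},
Adv. Math. 272 (2015), 399--470.

\bibitem[W1]{W1} W.-M.~Wang,
\emph{Infinite energy quasi-periodic solutions to nonlinear Schr\"odinger
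equations on $\R$}, arXiv:1908.11627.

\bibitem[W2]{W2} W.-M.~Wang,
\emph{Space quasi-periodic standing waves for nonlinear Schr\"odinger
equations}, arXiv:1806.02038.

\end{thebibliography}

\end{document}
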